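\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\CC}{\textup{(CC)}}

\title{The Hurewicz property may be productive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a property of subsets of a compact metrizable space $K$. We call a set $Z\subset K$
{\em $P$-avoiding} if each subset of $K\setminus Z$ that has $P$ can be enlarged to a $G_\delta$ set
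which still misses $Z$. The choice ``$\sigma$-compact'' gives the Hurewicz property. The choice
``countable'' gives a weaker property, which is preserved by finite products.

We prove that the two properties coincide in the Laver model. It follows that in this model:

\begin{itemize}
\item Every finite product of metrizable Hurewicz spaces is Hurewicz.

\item A finite product of arbitrary Hurewicz spaces is Hurewicz as soon as it is Lindel\"of.

\item Every product of countably many countable $H$-separable spaces is $H$-separable.
\end{itemize}

All three statements fail under CH, so they are independent of ZFC. This answers questions of
Repov\v s and Zdomskyy and of Bardyla, Maesano and Zdomskyy.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles a question left open in \cite{RZ1}.
Recall that a space $X$ is {\em Hurewicz} if for every sequence $\langle \mathcal{U}_n : n<\omega\rangle$
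of open covers of $X$ there are finite $\mathcal{V}_n\subset\mathcal{U}_n$ such that each point of $X$ lies in
$\bigcup\mathcal{V}_n$ for almost all $n$. Here and below, ``almost all'' means ``all but finitely many''.
If we only ask for this to happen for some $n$, we get the {\em Menger} property.

By \cite{JMSS}, CH yields a Hurewicz set of reals whose square is not even Menger. It has remained
unknown whether ZFC alone yields two Hurewicz sets of reals with a non-Hurewicz product. The closest result
is due to Repov\v s and Zdomskyy \cite{RZ1}. They proved that in the Laver model the product of two metrizable
Hurewicz spaces is Menger, and left open whether it must be Hurewicz. The analogous problem for the Menger
property was solved by Zdomskyy \cite{Z}, who showed that in the Miller model this property is preserved by
finite products of metrizable spaces.

We shall show that in the Laver model the product is indeed Hurewicz. To do so, we pass to a weaker property
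whose productivity is easy.

\begin{definition}
Let $K$ be a compact metrizable space and $P$ a property of its subsets. A set $Z\subset K$ is
{\em $P$-avoiding} in $K$ if for each $Q\subset K\setminus Z$ with property $P$ there is a $G_\delta$ set
$R\subset K$ such that $Q\subset R$ and $R\cap Z=\emptyset$.
\end{definition}

Two choices of $P$ are relevant:

\medskip

\begin{itemize}
\item $P\,\equiv\,$ ``$\sigma$-compact'';

\smallskip

\item $P\,\equiv\,$ ``countable'', in which case we say {\em $\omega$-avoiding}.
\end{itemize}

\medskip

The first choice gives exactly the Hurewicz property, by a characterization from \cite{JMSS}. So in ZFC we have
$$\sigma\text{-compact}\ \Longrightarrow\ \text{Hurewicz}\ \equiv\ (\sigma\text{-compact})\text{-avoiding}
\ \Longrightarrow\ \omega\text{-avoiding},$$
and our task is to reverse the last arrow consistently.

In section 4 of \cite{JSS}, Juh\'asz, Soukup and Szentmikl\'ossy use $\bb>\omega_1$ to upgrade a boundedness
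property from a narrow class of test sets to a wider one. Their tool is the ideal of those sets that select
finitely many points from each member of a disjoint family. The object to be controlled is cut into $\omega_1$
pieces, each piece is captured by one such selector, and the selectors are then merged into a single one.
Our argument has a similar shape. Their pieces are points, captured with the help of countable compactness and countable
tightness. Ours are compact sets, and they come from a covering principle that we establish in the next section.

No separation axioms are assumed. The letter $K$ always stands for a non-empty compact metrizable space.
For a countable set $S$ we identify the power set $\mathcal{P}(S)$ with the compact space $2^S$.

\section{A covering principle in the Laver model}

In this section we prove the following statement in the Laver model. Forcing is used nowhere else in the paper.

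\begin{definition}\label{CC}
\CC\ is the following assertion. Suppose that a $G_\delta$ set $O(Q)\supset Q$ is assigned to every countable
$Q\subset 2^\omega$. Then $2^\omega$ can be covered by at most $\omega_1$ {\em compact} sets, each of which
is included in one of the sets $O(Q)$.
\end{definition}

Assignments of this kind, and subcovers of size $\omega_1$ for them, are central in \cite{RZ1} and \cite{Z}.
What is new in \CC\ is the compactness of the covering sets.

Note that \CC\ implies the same assertion for every $K$ in place of $2^\omega$. Indeed, take a continuous
surjection $\pi:2^\omega\to K$, apply \CC\ to the assignment $Q\mapsto\pi^{-1}\big[O(\pi[Q])\big]$, and map the
resulting compact sets to $K$.

Let $\PP_\alpha$ be the countable support iteration of Laver forcing of length $\alpha$, and put
$\PP=\PP_{\omega_2}$. Conditions are viewed as functions with countable domains, and $q\le p$ means that $q$ is
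stronger than $p$. The {\em Laver model} is $V[G]$, where $V$ satisfies GCH and $G$ is $\PP$-generic over $V$.
We write $G_\alpha=G\cap\PP_\alpha$. The following facts are standard, see \cite{L} and \cite{BJ}.

\smallskip

\begin{enumerate}[(L1)]
\item $\PP$ preserves cardinals and has the $\omega_2$-chain condition. We have $\bb=\omega_2$ in $V[G]$, while
CH holds in $V[G_\alpha]$ for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, then each real
of $V[G_\alpha]$ belongs to $V[G_\beta]$ for some $\beta<\alpha$.

\smallskip

\item For $\alpha<\omega_2$, the model $V[G]$ is a generic extension of $V[G_\alpha]$ by the forcing $\PP$ as
defined in $V[G_\alpha]$.
\end{enumerate}

\smallskip

For Laver trees, $T'\le_n T$ means that $T'\subset T$ and that the two trees have the same first $n+1$ nodes in
the canonical enumeration of their nodes from the stem on. For $p,q\in\PP$ and a finite $E\subset\dom(p)$ we
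write $q\le_{E,n}p$ if $q\le p$ and $q\rest\xi\Vdash q(\xi)\le_n p(\xi)$ for all $\xi\in E$. We need two ZFC
results of Laver about these relations, see Lemmas 5 and 6 of \cite{L}.

\smallskip

\begin{enumerate}[(L1)]
\setcounter{enumi}{2}
\item Suppose that $p_{n+1}\le_{E_n,n}p_n$ for all $n<\omega$, where the finite sets $E_n$ increase and
$\bigcup_n E_n=\bigcup_n\dom(p_n)$. Then the conditions $p_n$ have a common extension.

\smallskip

\item Suppose that $J$ is a finite set, $p\Vdash\dot a\in\check J$, $E\subset\dom(p)$ is finite, and $n<\omega$.
Then there are $q\le_{E,n}p$ and $I\subset J$ such that $|I|\le(n+1)^{|E|}$ and $q\Vdash\dot a\in\check I$.
\end{enumerate}

\smallskip

The bound in (L4) does not depend on $J$. This allows us to pass to a limit, much as Laver does in Lemma 14
of \cite{L}. In the next two lemmas, which are results of ZFC, $\dot z$ is a $\PP$-name for a point of $2^\omega$.

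\begin{lemma}\label{finite}
For every $p\in\PP$, finite $E\subset\dom(p)$ and $n<\omega$ there is a finite set $A\subset 2^\omega$ with the
following property: for each $m<\omega$, some $q\le_{E,n}p$ forces
$$\dot z\rest m\in\{a\rest m : a\in A\}.$$
\end{lemma}

\begin{proof}
Put $c=(n+1)^{|E|}$. For each $k<\omega$ apply (L4) to $J=2^k$ and the name $\dot z\rest k$. We get
$q_k\le_{E,n}p$ and a $c$-tuple $\langle a^k_i : i<c\rangle$ of points of $2^\omega$, not necessarily distinct,
such that
$$q_k\Vdash \dot z\rest k\in\{a^k_i\rest k : i<c\}.$$
This sequence of $c$-tuples has a cluster point $\langle a_i : i<c\rangle$ in the compact space $(2^\omega)^c$.
Let $A=\{a_i : i<c\}$. Given $m$, there is $k\ge m$ such that $a^k_i\rest m=a_i\rest m$ for all $i<c$, and then
$q=q_k$ is as required.
\end{proof}

For $T\subset 2^{<\omega}$ let $\langle T\rangle$ denote the set of points of $2^\omega$ that have an initial
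segment in $T$, as computed in the model under discussion. This set is open, and it is clopen if $T$ is finite.

\begin{lemma}\label{fusion}
For every $p\in\PP$ there is a countable $Q\subset 2^\omega$ with the following property. Whenever the sets
$T_n\subset 2^{<\omega}$ satisfy $Q\subset\bigcap_{n<\omega}\langle T_n\rangle$, there are finite sets
$B_n\subset T_n$ and a condition $q\le p$ such that
$$q\Vdash \dot z\in\bigcap_{n<\omega}\langle B_n\rangle.$$
\end{lemma}

\begin{proof}
Take a countable elementary submodel $N$ of a large enough $H(\theta)$ with $\PP,p,\dot z\in N$, and put
$Q=N\cap 2^\omega$. Write $N\cap\omega_2=\{\xi_i : i<\omega\}$, and let the sets $T_n$ be given. They need not
belong to $N$. We define conditions $p_n\in N$ by recursion, starting with $p_0=p$.

Given $p_n$, let $E_n=\dom(p_n)\cap\{\xi_i : i<n\}$. Then $E_n\in N$, so by elementarity $N$ contains a set $A$
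as in lemma \ref{finite} for $p_n$, $E_n$ and $n$. Being finite, $A$ is a subset of $Q$, hence of
$\langle T_n\rangle$. Choose a finite $B_n\subset T_n$ with $A\subset\langle B_n\rangle$, and let $m$ bound the
lengths of the members of $B_n$. By elementarity again, there is $p_{n+1}\in N$ with $p_{n+1}\le_{E_n,n}p_n$ that
forces $\dot z\rest m\in\{a\rest m : a\in A\}$. It follows that $p_{n+1}\Vdash\dot z\in\langle B_n\rangle$.

The sets $\dom(p_n)$ increase. They are countable members of $N$, hence subsets of $N$. Therefore the sets $E_n$
increase and $\bigcup_nE_n=\bigcup_n\dom(p_n)$. By (L3) the conditions $p_n$ have a common extension $q$, and
this $q$ works.
\end{proof}

\begin{theorem}\label{laver}
\CC\ holds in the Laver model.
\end{theorem}

\begin{proof}
Let an assignment $Q\mapsto O(Q)$ be given in $V[G]$. For each sequence $x\in(2^\omega)^\omega$ choose a sequence
$\Phi(x)=\langle T_n(x) : n<\omega\rangle$ of subsets of $2^{<\omega}$ such that
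$$O(\ran x)=\bigcap_{n<\omega}\big\langle T_n(x)\big\rangle.$$
We may regard $\Phi$ as a function from reals to reals.

We first recall the usual reflection argument, which gives an $\alpha<\omega_2$ such that the restriction of
$\Phi$ to $V[G_\alpha]$ belongs to $V[G_\alpha]$. In $V$, fix a name for $\Phi$. For each $\beta<\omega_2$ fix
also a $\PP_\beta$-name for a map $e_\beta$ of $\omega_1$ onto the reals of $V[G_\beta]$. The function
$\Phi\circ e_\beta$ is coded by a subset of $\omega_1\times\omega$. So, by the $\omega_2$-chain condition, we can
choose for it a $\PP_{h(\beta)}$-name with $h(\beta)<\omega_2$. Let $\alpha<\omega_2$ have cofinality $\omega_1$
and be closed under $h$. Then the sequence $\langle (e_\beta,\Phi\circ e_\beta) : \beta<\alpha\rangle$ lies in
$V[G_\alpha]$. By (L1), the ranges of the $e_\beta$ for $\beta<\alpha$ exhaust the reals of $V[G_\alpha]$. Hence
$\alpha$ is as required.

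Put $V'=V[G_\alpha]$. Let $\mathcal{B}$ consist of all sequences $B=\langle B_n : n<\omega\rangle\in V'$ of finite
subsets of $2^{<\omega}$ for which there is $x\in(2^\omega)^\omega\cap V'$ with $B_n\subset T_n(x)$ for all $n$.
Then $\mathcal{B}\in V'$, and $|\mathcal{B}|\le\omega_1$ because CH holds in $V'$. For $B\in\mathcal{B}$, the set
$$C_B=\bigcap_{n<\omega}\langle B_n\rangle,$$
computed in $V[G]$, is compact and is included in $O(\ran x)$ for the corresponding $x$. It remains to show that
the sets $C_B$ cover $2^\omega$.

So let $z\in 2^\omega\cap V[G]$. By (L2), $z$ has a name $\dot z\in V'$ with respect to the forcing $\PP$ of
$V'$. Work in $V'$. Given a condition $p$, take $Q$ from lemma \ref{fusion} and a sequence $x$ with $\ran x=Q$.
The sequence $\Phi(x)$ is in $V'$, and each point of $Q$ has an initial segment in each $T_n(x)$ because
$Q\subset O(Q)$. So the lemma provides $B\in\mathcal{B}$ and $q\le p$ that forces $\dot z\in C_B$. The conditions
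$q$ for which such a $B$ exists thus form a dense set that belongs to $V'$. By genericity, $z\in C_B$ for some
$B\in\mathcal{B}$.
\end{proof}

\section{On $\omega$-avoiding sets}

We now compare the $\omega$-avoiding sets with the Hurewicz ones. We begin with two simple ZFC facts. The first
is a special case of the characterization from \cite{JMSS}, and we include its short proof.

\begin{proposition}\label{H-av}
Every Hurewicz subspace $Z$ of $K$ is $\omega$-avoiding in $K$.
\end{proposition}

\begin{proof}
Fix a metric $d$ on $K$. Let $Q=\{q_n : n<\omega\}\subset K\setminus Z$, where each point is listed infinitely
often. For every $n$, the sets $\{y\in K : d(y,q_n)>\varepsilon\}$ with $\varepsilon>0$ form an open cover of $Z$.
Hence there are $\varepsilon_n>0$ such that each $z\in Z$ satisfies $d(z,q_n)>\varepsilon_n$ for almost all $n$.
Then
$$R=\{y\in K : d(y,q_n)<\varepsilon_n \text{ for infinitely many } n\}$$
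is a $G_\delta$ set that includes $Q$ and misses $Z$.
\end{proof}

\begin{proposition}\label{av-prod}
If $Z_i$ is $\omega$-avoiding in $K_i$ for $i<2$, then $Z_0\times Z_1$ is $\omega$-avoiding in $K_0\times K_1$.
\end{proposition}

\begin{proof}
Let $Q$ be a countable subset of $K_0\times K_1$ that misses $Z_0\times Z_1$, and let $Q_i$ be its projection to
$K_i$. Choose $G_\delta$ sets $R_i\subset K_i\setminus Z_i$ with $Q_i\setminus Z_i\subset R_i$. Then
$$(R_0\times K_1)\cup(K_0\times R_1)$$
is a $G_\delta$ set that misses $Z_0\times Z_1$. It includes $Q$, since every point of $Q$ has, for some $i<2$,
its $i$th co-ordinate outside $Z_i$.
\end{proof}

Next we set up the selectors. Let $\vec{\mathcal{U}}=\langle\mathcal{U}_n : n<\omega\rangle$ be a sequence of
countable families of open subsets of $K$. We denote by $\mathcal{I}(\vec{\mathcal{U}})$ the set of all sequences
$\langle\mathcal{V}_n : n<\omega\rangle$ of finite sets $\mathcal{V}_n\subset\mathcal{U}_n$. After making the
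families $\mathcal{U}_n$ disjoint, this is the $P$-ideal of Lemma 4.2 of \cite{JSS}. Such a sequence
{\em captures} a set $L\subset K$ if each point of $L$ lies in $\bigcup\mathcal{V}_n$ for almost all $n$.

Part (ii) below resembles the merging step in the proof of Theorem 4.7 of \cite{JSS}. It is also the familiar reason
why a union of fewer than $\bb$ Hurewicz sets of reals is Hurewicz.

\begin{lemma}\label{merge}
With $\vec{\mathcal{U}}$ as above, we have:

\smallskip

\begin{enumerate}[(i)]
\item every compact subset of $\bigcap_{n<\omega}\bigcup\mathcal{U}_n$ is captured by a member of
$\mathcal{I}(\vec{\mathcal{U}})$;

\smallskip

\item if $\kappa<\bb$ and each of the sets $L_\xi$, $\xi<\kappa$, is captured by a member of
$\mathcal{I}(\vec{\mathcal{U}})$, then so is their union.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a finite subcover from each $\mathcal{U}_n$.

\smallskip

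(ii) We may assume that the families are non-empty, and write $\mathcal{U}_n=\{U_{n,i} : i<\omega\}$. For
$f\in\omega^\omega$ let $\mathcal{V}^f_n=\{U_{n,i} : i<f(n)\}$. For each $\xi<\kappa$ there is
$f_\xi\in\omega^\omega$ such that $\langle\mathcal{V}^{f_\xi}_n : n<\omega\rangle$ captures $L_\xi$. Choose $f$
with $f_\xi\le^* f$ for all $\xi<\kappa$. Then $\langle\mathcal{V}^f_n : n<\omega\rangle$ captures every $L_\xi$.
\end{proof}

The pieces to which this lemma will be applied are supplied by \CC.

\begin{lemma}\label{pieces}
Assume \CC. If $Z$ is $\omega$-avoiding in $K$ and $W\supset Z$ is a $G_\delta$ subset of $K$, then $Z$ can be
covered by at most $\omega_1$ compact subsets of $W$.
\end{lemma}

\begin{proof}
For every countable $Q\subset K$ the set $Q\setminus W$ misses $Z$. So we can choose a $G_\delta$ set $R(Q)$ with
$$Q\setminus W\subset R(Q)\subset K\setminus Z.$$
Then $O(Q)=W\cup R(Q)$ is a $G_\delta$ set that includes $Q$. By \CC\ there are compact sets $C_\xi$ and countable
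sets $Q_\xi$, for $\xi<\omega_1$, such that $K=\bigcup_{\xi<\omega_1}C_\xi$ and $C_\xi\subset W\cup R(Q_\xi)$.

Each set $C_\xi\setminus R(Q_\xi)$ is an $F_\sigma$ subset of a compact space, hence it is $\sigma$-compact.
Moreover,
$$C_\xi\cap Z\ \subset\ C_\xi\setminus R(Q_\xi)\ \subset\ W.$$
So $Z$ is covered by $\omega_1$ many $\sigma$-compact subsets of $W$, and the lemma follows.
\end{proof}

We can now reverse the last arrow of the introduction.

\begin{theorem}\label{main}
Assume \CC\ and $\bb>\omega_1$. Then a subspace $Z$ of $K$ is Hurewicz if and only if it is $\omega$-avoiding
in $K$. In particular, this is so in the Laver model.
\end{theorem}

\begin{proof}
One direction is proposition \ref{H-av}. For the other, let $Z$ be $\omega$-avoiding and let
$\vec{\mathcal{U}}=\langle\mathcal{U}_n : n<\omega\rangle$ be a sequence of open covers of $Z$. We may assume that
each $\mathcal{U}_n$ is countable and consists of open subsets of $K$. By lemma \ref{pieces}, $Z$ is covered by at
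most $\omega_1$ compact subsets of the $G_\delta$ set $W=\bigcap_{n<\omega}\bigcup\mathcal{U}_n$. By lemma
\ref{merge}, a single member of $\mathcal{I}(\vec{\mathcal{U}})$ captures all of them, and so it captures $Z$.
Thus $Z$ is Hurewicz.

The last sentence follows from theorem \ref{laver} and (L1).
\end{proof}

The assumption $\bb>\omega_1$ cannot be dropped. Indeed, CH implies \CC, as the singletons show. But under CH the
square of the Hurewicz set from \cite{JMSS} is not Hurewicz, although it is $\omega$-avoiding by propositions
\ref{H-av} and \ref{av-prod}.

\section{On products}

The answer to the question from \cite{RZ1} is now immediate. As above, the hypotheses of the results in this
section are satisfied in the Laver model.

\begin{theorem}\label{prod-metr}
Assume \CC\ and $\bb>\omega_1$. Then every finite product of metrizable Hurewicz spaces is Hurewicz.
\end{theorem}

\begin{proof}
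It suffices to consider two factors. They are Lindel\"of and metrizable, so we may view them as subspaces of the
Hilbert cube. Their product is $\omega$-avoiding by propositions \ref{H-av} and \ref{av-prod}, hence it is Hurewicz
by theorem \ref{main}.
\end{proof}

Together with the CH example, this shows that the productivity of the Hurewicz property for metrizable spaces, or
for sets of reals, is independent of ZFC.

Our remaining results are instances of one combinatorial statement.

\begin{definition}
Let $S$ be a countable set and $\mathcal{A}\subset\mathcal{P}(S)$. A set $D\subset S$ is
{\em $\mathcal{A}$-dense} if it meets every member of $\mathcal{A}$. We call $\mathcal{A}$ an {\em $H$-family} on
$S$ if for every sequence $\langle D_n : n<\omega\rangle$ of $\mathcal{A}$-dense sets there are finite
$F_n\subset D_n$ such that each member of $\mathcal{A}$ meets almost all of the sets $F_n$.
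\end{definition}

We write $\mathcal{A}^\uparrow$ for the family of those subsets of $S$ that include a member of $\mathcal{A}$.
Arguments like the following one are used in \cite{RZ1} and \cite{RZ2}.

\begin{lemma}\label{up}
If $\mathcal{A}$ is an $H$-family on $S$, then $\mathcal{A}^\uparrow$ is $\omega$-avoiding in $\mathcal{P}(S)$.
\end{lemma}

\begin{proof}
Let $Q=\{B_n : n<\omega\}\subset\mathcal{P}(S)\setminus\mathcal{A}^\uparrow$, where each member is listed
infinitely often. No member of $\mathcal{A}$ is included in $B_n$, which means that $S\setminus B_n$ is
$\mathcal{A}$-dense. So there are finite $F_n\subset S\setminus B_n$ such that each member of $\mathcal{A}$, and
hence of $\mathcal{A}^\uparrow$, meets almost all $F_n$. Then
$$R=\{B\subset S : B\cap F_n=\emptyset\text{ for infinitely many } n\}$$
is a $G_\delta$ set that includes $Q$ and misses $\mathcal{A}^\uparrow$.
\end{proof}

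\begin{theorem}\label{prod-fam}
Assume \CC\ and $\bb>\omega_1$. If $\mathcal{A}$ and $\mathcal{B}$ are $H$-families on $S$ and $T$, respectively,
then
$$\mathcal{A}\otimes\mathcal{B}=\{A\times B : A\in\mathcal{A},\ B\in\mathcal{B}\}$$
is an $H$-family on $S\times T$.
\end{theorem}

\begin{proof}
By lemma \ref{up}, proposition \ref{av-prod} and theorem \ref{main}, the subspace
$Z=\mathcal{A}^\uparrow\times\mathcal{B}^\uparrow$ of $\mathcal{P}(S)\times\mathcal{P}(T)$ is Hurewicz. For
$(s,t)\in S\times T$ consider the open set
$$W_{s,t}=\{(A,B)\in Z : s\in A \text{ and } t\in B\}.$$
If the sets $D_n$ are $\mathcal{A}\otimes\mathcal{B}$-dense, then $\{W_{s,t} : (s,t)\in D_n\}$ covers $Z$ for each
$n$. Hence there are finite $F_n\subset D_n$ such that each $(A,B)\in Z$ lies in
$\bigcup\{W_{s,t} : (s,t)\in F_n\}$ for almost all $n$. This says that $A\times B$ meets almost all $F_n$.
\end{proof}

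For general spaces, ZFC provides Hurewicz factors whose product is not Lindel\"of, see the introduction of
\cite{RZ1}. It turns out that this may be the only obstruction. The next theorem improves Theorem 1.1 of
\cite{RZ1}, where the conclusion, for two factors, is that the product is Menger.

\begin{theorem}\label{prod-Lind}
Assume \CC\ and $\bb>\omega_1$. Then a finite product of Hurewicz spaces is Hurewicz if and only if it is
Lindel\"of.
\end{theorem}

\begin{proof}
Hurewicz spaces are Lindel\"of. Also, the subproducts of a non-empty Lindel\"of product are Lindel\"of. So, by
induction, it is enough to consider Hurewicz spaces $X$ and $Y$ such that $X\times Y$ is Lindel\"of.

Let $\langle\mathcal{W}_n : n<\omega\rangle$ be a sequence of open covers of $X\times Y$. There are countable
families $S$ and $T$ of open subsets of $X$ and $Y$, respectively, and sets $D_n\subset S\times T$ such that
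$\{U\times V : (U,V)\in D_n\}$ is a cover of $X\times Y$ that refines $\mathcal{W}_n$. For $x\in X$ and $y\in Y$ put
$$A_x=\{U\in S : x\in U\}\quad\text{and}\quad B_y=\{V\in T : y\in V\},$$
and let $\mathcal{A}=\{A_x : x\in X\}$ and $\mathcal{B}=\{B_y : y\in Y\}$.

A subset of $S$ is $\mathcal{A}$-dense exactly if it covers $X$. Since $X$ is Hurewicz, $\mathcal{A}$ is an
$H$-family, and the same goes for $\mathcal{B}$. Each $D_n$ is $\mathcal{A}\otimes\mathcal{B}$-dense. So theorem
\ref{prod-fam} yields finite $F_n\subset D_n$ such that each $A_x\times B_y$ meets almost all $F_n$. In other words,
each point $(x,y)$ is covered by $\{U\times V : (U,V)\in F_n\}$ for almost all $n$. It remains to replace these
rectangles by members of $\mathcal{W}_n$ that include them.
\end{proof}

We finally turn to a selective form of separability that was introduced in \cite{BBM}. A space is
{\em $H$-separable} if for every sequence $\langle D_n : n<\omega\rangle$ of its dense subsets there are finite
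$F_n\subset D_n$ such that each non-empty open set meets almost all $F_n$. If this is required only for decreasing
sequences, the space is called {\em $mH$-separable}. If we only ask that $\bigcup_nF_n$ be dense, it is called
{\em $M$-separable}.

Under CH there are two countable $H$-separable groups whose product is not $M$-separable, see Corollary 6.2 of
\cite{MTZ}. In the Laver model, the product of two countable $H$-separable spaces was shown to be $M$-separable in
\cite{RZ2}, and then $mH$-separable in \cite{BMZ}. Both papers ask whether in this model $H$-separability itself is
preserved by finite products, and whether at least their conclusions extend to three factors. The next two results
answer these questions affirmatively for countable spaces.

\begin{theorem}\label{prod-Hsep}
Assume \CC\ and $\bb>\omega_1$, and let $X$ and $Y$ be $H$-separable. Then $X\times Y$ is $H$-separable if and only
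if all its dense subspaces are separable.
\end{theorem}

\begin{proof}
The condition is necessary, as one sees by applying $H$-separability to constant sequences. Conversely, assume that
it holds, and let the sets $D_n$ be dense in $X\times Y$. By shrinking them we may assume that they are countable.
Let $S$ and $T$ be the projections of $\bigcup_nD_n$ to $X$ and $Y$. Put
$$\mathcal{A}=\{U\cap S : U\ne\emptyset \text{ is open in } X\},\qquad
\mathcal{B}=\{V\cap T : V\ne\emptyset \text{ is open in } Y\}.$$
A subset of $S$ is $\mathcal{A}$-dense exactly if it is dense in $X$. Hence $\mathcal{A}$ is an $H$-family, and so
is $\mathcal{B}$. Each $D_n\subset S\times T$ is $\mathcal{A}\otimes\mathcal{B}$-dense. By theorem \ref{prod-fam}
there are finite $F_n\subset D_n$ such that every non-empty open rectangle meets almost all $F_n$.
\end{proof}

\begin{corollary}
Assume \CC\ and $\bb>\omega_1$. Then every product of finitely or countably many countable $H$-separable spaces is
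$H$-separable.
\end{corollary}

\begin{proof}
Finite products of countable spaces are countable, so the finite case follows from theorem \ref{prod-Hsep} by
induction. Now let the sets $D_n$ be dense in $\prod_{i<\omega}X_i$. For each $k$, their projections are dense in
the $H$-separable space $\prod_{i\le k}X_i$. So there are finite $F^k_n\subset D_n$ such that every non-empty basic
open set depending only on the co-ordinates $i\le k$ meets $F^k_n$ for almost all $n$. The sets
$F_n=\bigcup_{k\le n}F^k_n$ are then as required.
\end{proof}

The proof of theorem \ref{laver} relies on a countable support iteration of length $\omega_2$, and the proof of
theorem \ref{main} relies on $\bb>\omega_1$. We do not know whether either restriction is needed for theorem
\ref{prod-metr}.

\begin{problem}
Is it consistent with $\mathfrak{c}>\omega_2$ that the product of any two Hurewicz sets of reals is Hurewicz?
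\end{problem}

\begin{problem}
Does $\bb=\omega_1$ imply that there are two Hurewicz sets of reals whose product is not Hurewicz?
\end{problem}

\end{document}
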